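\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

\title{A short proof of the existence of Allen-Cahn minimisers with prescribed asymptotics on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mramor showed that the discrete Allen-Cahn equation on a non-elementary hyperbolic group has global minimisers which converge to prescribed phases at the boundary at infinity. We give a short proof of this theorem, including the exponential rate of convergence. The proof combines one comparison with a constant function, the spectral gap of the group and Minkowski's inequality. It applies to every value of the coupling constant, and the main estimate depends neither on that constant nor on the potential. A solution of the asymptotic Plateau problem follows by passing to a limit.
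\end{abstract}

\section{Introduction}

Let $G$ be a non-elementary word-hyperbolic group, generated by a finite symmetric set $S$ with $\id\notin S$, and put $q:=\#S$. We write $\p G$ for its boundary at infinity and equip $G\cup\p G$ with a visual metric $d_\eps$, as recalled in section \ref{groups}.

Let $V:\R\to\R$ be a $C^1$ potential which attains its absolute minimum at two points $c_0<c_1$. After adding a constant,
\[
V\geq 0\quad\text{and}\quad V(c_0)=V(c_1)=0 .
\]
For $\rho>0$ we consider functions $x:G\to\R$ that satisfy the Allen-Cahn equation
\begin{equation}\label{ac}
\rho\sum_{s\in S}(x_{gs}-x_g)=V'(x_g)\qquad (g\in G).
\end{equation}
This is the Euler-Lagrange equation of the formal action
\[
W(x)=\sum_{g\in G}\Big(\frac{\rho}{4}\sum_{s\in S}(x_{gs}-x_g)^2+V(x_g)\Big).
\]
A function whose action cannot be lowered by changing finitely many of its values is called a global minimiser (see definition \ref{def_min}). The following problem was posed in \cite{M1}.

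\begin{definition}\label{def_dp}
Suppose that $D_0\subset\p G$ is the closure of its interior $\mathring D_0$, and put $D_1:=\overline{\p G\setminus D_0}$. A solution of the \emph{minimal Dirichlet problem at infinity} for $D_0$ and $D_1$ is a global minimiser $x$ such that
\[
\lim_{g\to\xi}x_g=c_j\qquad\text{for } j\in\{0,1\}\text{ and all }\xi\in\mathring D_j ,
\]
where $g\in G$ tends to $\xi$ in the visual metric.
\end{definition}

The main theorem of \cite{M1} says that this problem has a solution when $V$ is a Morse function and $\rho$ is small. It also says that minimisers on large balls approach $c_j$ exponentially fast along cones over $\mathring D_j$, uniformly in the radius of the ball and in $\rho$. We prove both assertions. Existence and exponential convergence are contained in theorem \ref{dirichlet}, which holds for all $\rho>0$. Corollary \ref{cones} rewrites the estimate for the particular boundary values and cones of \cite{M1}. The asymptotic Plateau problem, which is the second result of \cite{M1}, is solved in theorem \ref{plateau}.

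\subsection{Motivation}

On hyperbolic space, minimisers with prescribed behaviour at infinity were constructed by Pisante and Ponsiglione \cite{PP}, starting from one-dimensional solutions which the symmetry of the space provides. No such solutions are available on a group. One can still minimise on larger and larger finite sets and pass to a limit, but it has to be shown that the limit remembers the boundary values. The corresponding difficulty for minimal hypersurfaces in Gromov-hyperbolic manifolds was overcome by Lang \cite{L}.

In \cite{M1}, Mramor uses continuation from the anti-continuum limit $\rho=0$ to divide the group into two phases. He then counts the points of the wrong phase in a sequence of nested cones. This involves growth estimates derived from the Patterson-Sullivan measure, an isoperimetric inequality, a construction of many disjoint separating sets, and an induction over rapidly increasing scales. In \cite{M2} he removed the smallness assumption on $\rho$ and extended the existence result to a class of hyperbolic graphs. That proof again works with shadows, cones and their boundaries, and it needs additional energy estimates for the transition set.

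We do not divide the group into phases. Near a point of $\mathring D_j$ we study the measure $m$ whose density is proportional to $(x_g-c_j)^2$. Resetting $x$ to $c_j$ on a set $F$ cannot increase the potential energy, so the potential drops out of the comparison. Together with the spectral gap, this gives
\[
m(F)\leq\theta\, m(F^{\out})
\]
for a fixed $\theta<1$, where $F^{\out}$ is the $1$-neighbourhood of $F$. On the other hand, a visual cut-off function hardly changes when all its level sets are thickened by one step: the change has bounded $\ell^p$ norm if $p$ is large. These two facts bound the mass of a visual ball, and the theorem follows.

The individual ingredients have precedents. The approximation scheme, and the idea of testing minimality against a pure phase, are taken from \cite{M1}. The way in which $\theta<1$ is obtained is Widman's hole-filling trick \cite{W}. That visually Lipschitz functions have $p$-summable gradient for large $p$ is familiar from $\ell^p$-cohomology, see Bourdon and Pajot \cite{BP}. Holopainen, Lang and V\"ah\"akangas \cite{HLV} combined integrability of this kind with a global Sobolev inequality to solve the Dirichlet problem at infinity for $p$-harmonic functions. What we add is the observation that lemmas \ref{hole} and \ref{main} make these tools work for the non-convex action $W$, and that they replace all of the counting in \cite{M1,M2}. The spectral gap which we use holds on every non-elementary hyperbolic group. The graphs in \cite{M2} are subject to a weaker isoperimetric condition, and we make no claim about those without a gap.

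\subsection{Outline}

Section \ref{groups} recalls the spectral gap and the visual metric, which are the only outside results needed for theorem \ref{dirichlet}. Section \ref{variational} provides minimisers on finite sets. The two lemmas and the main theorem are proved in section \ref{DP}, and in section \ref{PP} we let $\rho$ tend to zero.

\section{Hyperbolic groups}\label{groups}

The edges of the Cayley graph are the unordered pairs $\{g,gs\}$ with $g\in G$ and $s\in S$. We denote the word metric by $d$, and put $|g|:=d(\id,g)$, $\B_n(g):=\{h\in G \mid d(g,h)\leq n\}$ and $\B_n:=\B_n(\id)$.

\subsection{Boundaries of sets and the spectral gap}

For $F\subset G$ let
\[
F^{\out}:=\{g\in G\mid \B_1(g)\cap F\neq\varnothing\}\quad\text{and}\quad F^{\inn}:=\{g\in G\mid \B_1(g)\subset F\}.
\]
A non-elementary hyperbolic group contains a free group of rank two \cite[Chapter 8]{GH}, so it is not amenable. By Kesten's theorem \cite{K}, the operator $(Pv)_g:=q^{-1}\sum_{s\in S}v_{gs}$ then has norm less than one on $\ell^2(G)$. With $\lambda:=q(1-\|P\|)>0$, every finitely supported $v:G\to\R$ therefore satisfies
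\begin{equation}\label{gap}
\sum_{\text{edges }\{g,h\}}(v_g-v_h)^2=q\langle v,v-Pv\rangle\geq\lambda\sum_{g\in G}v_g^2 .
\end{equation}

\subsection{The boundary at infinity}

Assign to a path $\gamma$ in the Cayley graph, parametrised by arc length, the new length $\int e^{-\eps|\gamma(t)|}\,dt$, and let $d_\eps$ be the resulting path metric. For small $\eps>0$ the completion of $(G,d_\eps)$ is the compact space $G\cup\p G$, see \cite[Chapter 11]{CDP}. We fix such an $\eps$. The extension of $d_\eps$ to $G\cup\p G$ is the visual metric used in \cite{M1}. For $y\in G\cup\p G$ we write
\[
\B^\eps_r(y):=\{h\in G\mid d_\eps(y,h)\leq r\}\quad\text{and}\quad B^\eps_r(y):=\{\eta\in\p G\mid d_\eps(y,\eta)\leq r\}.
\]

Put $w(t):=\eps^{-1}e^{-\eps t}$. A geodesic $\gamma$ from $g$ to $h$ satisfies $|\gamma(t)|\geq|g|-t$, and integration gives
\begin{equation}\label{visual}
d_\eps(g,h)\leq w\big(|g|-d(g,h)\big).
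\end{equation}
Finally, fix $p\geq1$ with $e^{p\eps}>q$. There are at most $q^n$ elements of length $n$, so
\begin{equation}\label{summable}
\omega(h):=w(|h|-1)\quad\text{satisfies}\quad A:=\sum_{h\in G}\omega(h)^p<\infty .
\end{equation}

\section{The variational problem}\label{variational}

For a finite set $\Omega\subset G$, the part of the action which depends on the values in $\Omega$ is
\[
W_\Omega(x):=\frac\rho2E_\Omega(x)+\sum_{g\in\Omega}V(x_g),\qquad E_\Omega(x):=\sum_{\text{edges }\{g,h\}\text{ meeting }\Omega}(x_g-x_h)^2 .
\]

\begin{definition}\label{def_min}
We call $x:G\to\R$ a \emph{minimiser on $\Omega$} if $W_\Omega(x)\leq W_\Omega(z)$ for all $z$ that agree with $x$ outside $\Omega$. It is a \emph{global minimiser} if this holds for every finite $\Omega$.
\end{definition}

A minimiser on $\Omega$ is a minimiser on each subset of $\Omega$, and it satisfies \eqref{ac} at each $g\in\Omega$. (A minimiser on $\B$ in the terminology of \cite{M1} is a minimiser on $\B^{\inn}$ in ours.)

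\begin{lemma}\label{existence}
For every finite $\Omega$ and every $f:G\to[c_0,c_1]$ there is a minimiser on $\Omega$ which equals $f$ outside $\Omega$. All such minimisers take their values in $[c_0,c_1]$.
\end{lemma}

\begin{proof}
Let $z=f$ outside $\Omega$. Truncating $z$ at $c_0$ and $c_1$ increases no term of $W_\Omega$. If $z$ leaves $[c_0,c_1]$, then it does so on a finite set, and truncation strictly decreases the term of any edge joining this set to its complement. So it suffices to minimise over the compact set $[c_0,c_1]^\Omega$.
\end{proof}

\section{Minimal Dirichlet problem at infinity}\label{DP}

Let $D_0$ and $D_1$ be as in definition \ref{def_dp}, and note that $\mathring D_j=\p G\setminus D_{1-j}$. We call $f:G\to[c_0,c_1]$ \emph{admissible} if, for both $j$, it equals $c_j$ near each point of $\mathring D_j$. Since $D_0$ and $D_1$ are closed, an example is
\[
f_g:=\begin{cases}c_0&\text{if } d_\eps(g,D_0)\leq d_\eps(g,D_1),\\ c_1&\text{otherwise,}\end{cases}
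\]
where the distance to the empty set is infinite.

Fix an admissible $f$ and finite sets $\Omega_1\subset\Omega_2\subset\dots$ with union $G$. For each $N$, let $x^N$ be any minimiser on $\Omega_N$ which equals $f$ outside $\Omega_N$.

\begin{proposition}\label{limit}
The sequence $x^N$ has a pointwise convergent subsequence, and the limit $\bar x$ of any such subsequence is a global minimiser.
\end{proposition}

\begin{proof}
The space $[c_0,c_1]^G$ is sequentially compact. If $v$ is supported in a finite set $\Omega$, then $W_\Omega(x^N)\leq W_\Omega(x^N+v)$ as soon as $\Omega\subset\Omega_N$. Both sides depend continuously on finitely many values of $x^N$.
\end{proof}

To control $\bar x$ at infinity, we fix $N$ and $j$ and define
\[
u_g:=\frac{x^N_g-c_j}{c_1-c_0}\in[-1,1]\quad\text{and}\quad m(F):=\sum_{g\in F}u_g^2\quad\text{for }F\subset G .
\]

\subsection{Comparison with a pure phase}

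The next lemma is the only step in the proof of existence which uses the minimality of $x^N$.

\begin{lemma}\label{hole}
Let $\theta:=4q/(4q+\lambda)<1$. If $f=c_j$ on $F\subset G$, then
\[
m(F)\leq\theta\,m(F^{\out}).
\]
\end{lemma}

\begin{proof}
Since $u$ vanishes on $F\setminus\Omega_N$, we may replace $F$ by $F\cap\Omega_N$ and so assume that $F\subset\Omega_N$. Let $I$ be the sum of $(u_g-u_h)^2$ over the edges with both ends in $F$, and let $\sum'$ denote summation over the edges $\{g,h\}$ with $g\in F$ and $h\notin F$.

Resetting $x^N$ to $c_j$ on $F$ does not increase the potential term of $W_F$. By minimality it cannot decrease $E_F$, which means that
\[
I+{\sum}'(u_g-u_h)^2\leq{\sum}'u_h^2 .
\]
Apply \eqref{gap} to $u\mathbf 1_F$ and use $u_g^2\leq2(u_g-u_h)^2+2u_h^2$ to obtain
\[
\lambda\,m(F)\leq I+{\sum}'u_g^2\leq4{\sum}'u_h^2\leq4q\,m(F^{\out}\setminus F).
\]
Now add $4q\,m(F)$ to both sides.
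\end{proof}

\subsection{Main lemma}

We apply lemma \ref{hole} to all level sets of a cut-off function at once.

\begin{lemma}[Main lemma]\label{main}
There is a constant $K$, depending only on $G$, $S$ and $\eps$, with the following property. If $y\in G\cup\p G$, $r>0$ and $f=c_j$ on $\B^\eps_r(y)$, then
\[
m\big(\B^\eps_{r/2}(y)\big)\leq Kr^{-p}.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^p(G,m)$, and define
\[
\psi(h):=\max\{r-d_\eps(y,h),0\}\quad\text{and}\quad\psi^*(h):=\max_{\B_1(h)}\psi .
\]
We have $\|\psi\|<\infty$, because $u\psi$ vanishes outside $\Omega_N$. For $t>0$, lemma \ref{hole} applies to the set $\{\psi>t\}$, and $\{\psi>t\}^{\out}=\{\psi^*>t\}$. Hence
\[
\|\psi\|^p=\int_0^\infty pt^{p-1}m(\{\psi>t\})\,dt\leq\theta\int_0^\infty pt^{p-1}m(\{\psi^*>t\})\,dt=\theta\|\psi^*\|^p .
\]
Since $\psi$ is $1$-Lipschitz for $d_\eps$, inequality \eqref{visual} gives $\psi^*\leq\psi+\omega$. Moreover $\|\omega\|\leq A^{1/p}$, by \eqref{summable} and $|u|\leq1$. Minkowski's inequality now yields
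\[
\|\psi\|\leq\theta^{1/p}\big(\|\psi\|+A^{1/p}\big),\quad\text{that is,}\quad\|\psi\|\leq\frac{A^{1/p}}{\theta^{-1/p}-1}.
\]
As $\psi\geq r/2$ on $\B^\eps_{r/2}(y)$, we may take $K:=2^pA(\theta^{-1/p}-1)^{-p}$.
\end{proof}

This already solves the minimal Dirichlet problem. The bound does not depend on $N$, so $\bar x-c_j$ is square-summable near every point of $\mathring D_j$, and in particular it tends to zero there.

\subsection{The Dirichlet problem at infinity}

It remains to find the rate of convergence. For the finer of our two estimates we assume that there are $a,\sigma>0$ with
\begin{equation}\label{nondeg}
v\,V'(c_j+v)\geq av^2\qquad\text{for }|v|\leq\sigma\text{ and }j\in\{0,1\}.
\end{equation}
If $V$ is a Morse function, this holds for some $a$ and all small $\sigma$.

\begin{theorem}\label{dirichlet}
For every $\rho>0$, the global minimiser $\bar x$ of proposition \ref{limit} solves the minimal Dirichlet problem at infinity for $D_0$ and $D_1$. More precisely, let $r>0$ and let $g\in G$ be such that $f=c_j$ on $\B^\eps_r(g)$. Then the following estimates hold for all $N$, and hence also for $\bar x$.
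\begin{enumerate}
\item[(1)] There is a number $M=M(r)$, depending otherwise only on $G$, $S$ and $\eps$, such that
\[
|x^N_g-c_j|\leq(c_1-c_0)\,\theta^{(|g|-M)/2}.
\]
\item[(2)] Under assumption \eqref{nondeg} there is a number $M'=M'(r)$, depending otherwise only on $G$, $S$, $\eps$ and $\sigma/(c_1-c_0)$, such that
\[
|x^N_g-c_j|\leq\sigma\Big(\frac{\rho q}{a+\rho q}\Big)^{|g|-M'}\qquad\text{if }|g|\geq M' .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n$ be the least non-negative integer with $w(n)\leq r/2$. By \eqref{visual},
\begin{equation}\label{balls}
\B_\ell(g)\subset\B^\eps_{r/2}(g)\qquad\text{for }0\leq\ell\leq|g|-n .
\end{equation}

(1) Choose $M\geq n$ with $\theta^{n-M}\geq Kr^{-p}$. If $|g|<n$, the estimate follows from $|u_g|\leq1$. Otherwise put $\ell:=|g|-n$, apply lemma \ref{hole} to $\B_0(g),\dots,\B_{\ell-1}(g)$, and then use \eqref{balls} and lemma \ref{main}:
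\[
u_g^2\leq\theta^\ell\,m(\B_\ell(g))\leq\theta^{|g|-n}Kr^{-p}\leq\theta^{|g|-M}.
\]

(2) Choose an integer $M'\geq n$ with $(c_1-c_0)\theta^{(M'-M(r/2))/2}\leq\sigma$, and put $\ell:=|g|-M'$ and $v:=x^N-c_j$. Let $h\in\B_\ell(g)$. Then $|h|\geq M'$, and $f=c_j$ on $\B^\eps_{r/2}(h)$ by \eqref{balls}. So $|v_h|\leq\sigma$ by part (1). If $h\in\Omega_N$, equation \eqref{ac} reads
\[
V'(c_j+v_h)+\rho q\,v_h=\rho\sum_{s\in S}v_{hs},
\]
and \eqref{nondeg} gives $(a+\rho q)|v_h|\leq\rho q\max_{s}|v_{hs}|$. If $h\notin\Omega_N$, the last inequality holds because $v_h=0$. Using it $\ell$ times, starting at $g$, proves (2).

Finally, let $\xi\in\mathring D_j$. Since $f$ is admissible, it equals $c_j$ on $\B^\eps_{2r}(\xi)$ for some $r>0$. Then (1) holds for $\bar x$ at every $g\in\B^\eps_r(\xi)$. As $g\to\xi$ we have $|g|\to\infty$, and thus $\bar x_g\to c_j$.
\end{proof}

\subsection{The estimate on cones}

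This subsection only translates theorem \ref{dirichlet} into the notation of \cite{M1}. There, the shadow $S(g,R)$ consists of those $\eta\in\p G$ for which every geodesic ray from $\id$ to $\eta$ passes within distance $R$ of $g$. The integer $R$ is fixed, and is so large that no shadow $S(g,R)$ is empty. The cone over $U\subset\p G$ is $\mathcal C_U:=\{g\in G\mid S(g,R)\subset U\}$. The minimisers $x^N$ are formed with $\Omega_N=\B_N^{\inn}$ and with the boundary values
\begin{equation}\label{datum}
f=c_0\ \text{ on }(\mathcal C_{D_0})^{\inn},\qquad f=c_1\ \text{ elsewhere.}
\end{equation}

\begin{corollary}\label{cones}
The function \eqref{datum} is admissible. Assume \eqref{nondeg}, and let $0<k<1$, $0<\rho\leq ak/q$ and $0<r'<r$. If $\xi\in\p G$ and $B^\eps_r(\xi)\subset D_j$, then
\[
|x^N_g-c_j|\leq\sigma k^{n-M_*}\qquad\text{for all }N,\ \text{all }n\geq M_*\text{ and all }g\in\mathcal C_{B^\eps_{r'}(\xi)}\setminus\B_n .
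\]
Here $M_*$ depends only on $r-r'$, $\sigma/(c_1-c_0)$, $G$, $S$, $\eps$ and $R$.
\end{corollary}

\begin{proof}
Put $L:=2e^{\eps(R+1)}$, and let $\eta\in S(h,R+1)$. A ray from $\id$ to $\eta$ contains a vertex $z$ with $d(h,z)\leq R+1$, and its part beyond $z$ has visual length $w(|z|)$. With \eqref{visual} this gives
\begin{equation}\label{shadow}
d_\eps(h,\eta)\leq Lw(|h|).
\end{equation}
We claim that, for $B^\eps_r(\xi)\subset D_j$,
\begin{equation}\label{criterion}
d_\eps(\xi,h)+Lw(|h|)<r\quad\Longrightarrow\quad f_h=c_j .
\end{equation}
Indeed, \eqref{shadow} shows that $S(h,R+1)\subset\mathring D_j$ for such $h$, and $S(h,R+1)$ contains the $R$-shadows of $h$ and of its neighbours. If $j=0$, it follows that $h\in(\mathcal C_{D_0})^{\inn}$. If $j=1$, the non-empty set $S(h,R)$ misses $D_0$, so $h\notin\mathcal C_{D_0}$. This proves \eqref{criterion}, and in particular $f$ is admissible.

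Now put $t:=(r-r')/(3L+2)$ and choose $M_*\geq M'(t)$ with $w(M_*)\leq t$. Let $g\in\mathcal C_{B^\eps_{r'}(\xi)}$ with $|g|\geq M_*$. By \eqref{shadow}, $d_\eps(\xi,g)\leq r'+Lt$. The definition of $d_\eps$ shows that $h\mapsto w(|h|)$ is $1$-Lipschitz, so every $h\in\B^\eps_t(g)$ has $w(|h|)\leq2t$ and
\[
d_\eps(\xi,h)+Lw(|h|)\leq r'+(3L+1)t<r .
\]
Thus $f=c_j$ on $\B^\eps_t(g)$. The estimate follows from theorem \ref{dirichlet}(2), since $\rho q/(a+\rho q)\leq k$.
\end{proof}

This is the estimate of the main theorem in \cite[section 4.3]{M1}, where $\sigma$ is called $\sigma_0$ and $r'$ is a particular radius $r_{i_0}<r$. The threshold $M_*$ takes the place of the constant $M_{i_0+1}$ produced by the induction there. Our choices allow $M_*$ to be of order $\log(1/(r-r'))$ as $r-r'\to0$, and no lower bound on $N$ is needed.

\section{The asymptotic Plateau problem}\label{PP}

For $\mathcal A\subset G$ and a finite set $\Omega$, let $b_\Omega(\mathcal A)$ be the number of edges which meet $\Omega$ and have exactly one end in $\mathcal A$. A set and its complement have the same value of $b_\Omega$.

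\begin{theorem}\label{plateau}
For $D_0$ and $D_1$ as in definition \ref{def_dp} there is a partition $G=\mathcal D_0\sqcup\mathcal D_1$ with the following properties.
\begin{enumerate}
\item[(1)] For $j\in\{0,1\}$, each point of $\mathring D_j$ has a neighbourhood whose intersection with $G$ lies in $\mathcal D_j$. In particular, every path from $\mathring D_0$ to $\mathring D_1$ crosses an edge between $\mathcal D_0$ and $\mathcal D_1$.
\item[(2)] If $\Omega$ is finite and $\mathcal A\setminus\Omega=\mathcal D_0\setminus\Omega$, then $b_\Omega(\mathcal D_0)\leq b_\Omega(\mathcal A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take any $V$ with no zeros in $(c_0,c_1)$, an admissible $f$, and a sequence $\rho_i\to0$. Let $\bar x^i$ be the corresponding global minimisers from theorem \ref{dirichlet}. Along a subsequence they converge pointwise to some $x^\infty:G\to[c_0,c_1]$.

Given $\mathcal A\subset G$ and a finite set $\Omega$, let $z^i$ be equal to $c_0$ on $\Omega\cap\mathcal A$, to $c_1$ on $\Omega\setminus\mathcal A$, and to $\bar x^i$ outside $\Omega$. By minimality,
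\begin{equation}\label{gamma}
\frac{\rho_i}2E_\Omega(\bar x^i)+\sum_{g\in\Omega}V(\bar x^i_g)\leq\frac{\rho_i}2E_\Omega(z^i).
\end{equation}
The right-hand side tends to zero and $\Omega$ is arbitrary, so $V(x^\infty_g)=0$ for all $g$. The sets $\mathcal D_j:=\{g\mid x^\infty_g=c_j\}$ therefore partition $G$.

If $\mathcal A\setminus\Omega=\mathcal D_0\setminus\Omega$, we drop the potential term in \eqref{gamma}, divide by $\rho_i(c_1-c_0)^2/2$ and let $i\to\infty$. This gives (2). The estimate in theorem \ref{dirichlet}(1) is independent of $\rho$, so it holds for $x^\infty$. Hence $|x^\infty_g-c_j|<c_1-c_0$ for all $g$ near a given point of $\mathring D_j$, which gives (1).
\end{proof}

When $D_0$ and $D_1$ are non-empty, the endpoints of the edges between $\mathcal D_0$ and $\mathcal D_1$ thus form a solution of the asymptotic Plateau problem in the sense of \cite[section 5]{M1}.

\begin{small}
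\begin{thebibliography}{99}

\bibitem{BP} M.~Bourdon and H.~Pajot, \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. \textbf{558} (2003), 85--108.

\bibitem{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes: les groupes hyperboliques de Gromov}, Lecture Notes in Mathematics 1441, Springer, 1990.

\bibitem{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progress in Mathematics 83, Birkh\"auser, 1990.

\bibitem{HLV} I.~Holopainen, U.~Lang and A.~V\"ah\"akangas, \emph{Dirichlet problem at infinity on Gromov hyperbolic metric measure spaces}, Math. Ann. \textbf{339} (2007), 101--134.

\bibitem{K} H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

\bibitem{L} U.~Lang, \emph{The asymptotic Plateau problem in Gromov hyperbolic manifolds}, Calc. Var. Partial Differential Equations \textbf{16} (2003), 31--46.

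\bibitem{M1} B.~Mramor, \emph{Minimisers of the Allen-Cahn equation and the asymptotic Plateau problem on hyperbolic groups}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 687--711. Section numbers refer to arXiv:1508.06751.

\bibitem{M2} B.~Mramor, \emph{Minimisers of the Allen-Cahn equation on hyperbolic graphs}, Calc. Var. Partial Differential Equations \textbf{56} (2017), doi:10.1007/s00526-016-1100-x; arXiv:1601.06271.

\bibitem{PP} A.~Pisante and M.~Ponsiglione, \emph{Phase transitions and minimal hypersurfaces in hyperbolic space}, Comm. Partial Differential Equations \textbf{36} (2011), 819--849.

\bibitem{W} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\end{thebibliography}
\end{small}

\end{document}
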